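# A single window of continuous superfluid-supersolid transitions along the dimensional crossover

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine analytically the order of the superfluid-supersolid transition of a dipolar gas in an infinite harmonic tube. We use the extended Gross-Pitaevskii energy with a fixed profile along the dipoles and compare the superfluid with all states in the plane. At a sufficiently large fixed line density and for a small dipolar length, we classify the transition from arbitrarily weak to arbitrarily tight transverse confinement. It is continuous in a single window, whose edges scale as the dipolar length to the power $-4/3$, and discontinuous on both sides. Neither edge requires a triangular density background. We also prove that wide traps give a discontinuous transition at every peak density, although the homogeneous plane has a critical point.

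## I. Introduction

A supersolid is a superfluid that also breaks translational invariance. Gases of magnetic atoms enter this phase when the scattering length is lowered [1–3]. The order of the transition has practical consequences, since a continuous one can be crossed with few excitations.

Soft-core models crystallize discontinuously in 2D [4] and continuously in 1D [5]. Biagioni *et al.* [6] found both behaviors in one-row dipolar supersolids, in experiments and simulations, and connected them by tightening the transverse trap. They attributed this dimensional crossover to the fading of a triangular background. Their simulations also show a second discontinuous regime, due to the Lee-Huang-Yang (LHY) energy. Their Landau theory prescribes the lattice and does not locate the crossover.

In infinite tubes, numerical studies find continuous transitions at intermediate densities [7,8], in a range that moves with the confinement [7]. Higher harmonics can change the predicted order [9], and phase separation must also be excluded [10]. In the plane, the transition is discontinuous except at a critical point [11,12]. Finite traps have been explored further by simulation [13,14]. These works treat selected parameters or families of trial states. Rigorous work on nonlocal Gross-Pitaevskii models establishes that a transition exists [15], but we know of no proof of its order in a dipolar tube.

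In this work we prove that the crossover occurs and identify the parameter that controls it. As in the Landau theory of Ref. [6], the direction of the dipoles is frozen. No ansatz is made in the other two directions, so the competing states include multi-row lattices, isolated droplets and coexisting phases. We then show that a wide trap hides the planar critical point. The main text gives the results and the mechanisms, and the appendices complete the proofs.

## II. Stability of the dipolar superfluid in an infinite tube

The dipoles point along $z$, where the density has a fixed profile $\propto e^{-z^2/\ell^2}$. The gas is free along $x$ and trapped with frequency $\omega$ along $y$. Our units of length, energy and areal density are $\ell$, $\hbar^2/m\ell^2$ and $1/(6\sqrt{2\pi}\,a_{dd}\ell)$. Integrating the functional of Ref. [6] over $z$ gives the energy per unit length

$$E=\Big\langle\int dy\Big[\tfrac12|\nabla\psi|^2+\tfrac12\omega^2y^2\rho+\tfrac12\rho(W-G)\rho+\tfrac25\gamma\rho^{5/2}\Big]\Big\rangle .\tag{1}$$

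Here $\rho=\psi^2$, and we may take $\psi\ge0$. States are periodic in $x$ with an arbitrary period, and $\langle\cdot\rangle$ is the average over $x$. With $\alpha=a_s/a_{dd}$,

$$W(k)=\int\frac{d\sigma(p)}{k^2+p^2},\qquad G=\frac{1-\alpha}{3},\qquad \gamma=\kappa\sqrt\alpha\,\frac{2\alpha^2+3}{5},\tag{2}$$

where $d\sigma=p^2e^{-p^2/2}dp/\sqrt{2\pi}$ and $\kappa\simeq0.87\,a_{dd}/\ell$. The real-space kernel $w(x,y)$ of $W$ is a superposition of Yukawa potentials. It is positive and radially decreasing, with $\int w=1$ and $\int w(x,0)\,dx<\infty$.

We write $(f,g)=\langle\int fg\,dy\rangle$ and $\|f\|^2=(f,f)$, omitting the integral for functions of $x$ alone. The letters $c$ and $M$ denote small and large positive constants.

The superfluid $\psi_0(y)>0$ minimizes $E$ among $x$-independent states of line density $n$. It solves $L\psi_0=0$, with

$$L=-\tfrac12\partial_y^2+V\ge0,\qquad V=\tfrac12\omega^2y^2-\mu+(W-G)\rho_0+\gamma\psi_0^3 .$$

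For $\psi=\psi_0+f$ and $\delta=\rho-\rho_0$, the excess grand potential is exactly

$$\Phi=\tfrac12\|\partial_xf\|^2+(f,Lf)+\tfrac12(\delta,(W-G)\delta)+\tfrac25\gamma\Big\langle\int dy\,\big[\psi^5-\psi_0^5-\tfrac52\psi_0^3\delta\big]\Big\rangle .\tag{3}$$

This is the relevant quantity also at fixed $n$, because a state of different density can occupy a fraction of a long tube. The quadratic part of $\Phi$ is $(f,Hf)$. At axial wave number $k$,

$$H_k=\tfrac12k^2+L+2\psi_0(W_k-G)\psi_0+3\gamma\psi_0^3,\tag{4}$$

where $W_k$ is $W$ at that wave number. Let $r$ be the lowest eigenvalue of $H_k$ over all $k$. It vanishes when the roton softens.

We call the superfluid stable if $\Phi>0$ for all $\psi\neq\psi_0$. This holds for $\alpha\ge1$, where every term in Eq. (3) is nonnegative. The transition point $\alpha_*$ is the lower end of this interval of stability. There $\psi_0$ is taken as a limit from above, so $\Phi\ge0$. Appendix B 1 shows that $\alpha_*>0$.

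The transition is **discontinuous** if $r>0$ at $\alpha_*$. The superfluid then continues as a local minimum. Since $\Phi\ge(r-M\sup|f|)\|f\|^2$ for small $f$, the state that replaces it has a finite local contrast.

The transition is **continuous** if $r=0$ at $\alpha_*$ and all states with $\Phi\le0$, of any density, have $\|f\|\to0$ as $\alpha\to\alpha_*$.

## III. Formation of the supersolid in a single transverse mode

We first consider $\psi=\sqrt n\,\chi(y)[1+u(x)]$, where $\chi$ is the oscillator ground state and $u\ge-1$. This restriction is removed in Sec. IV. With $d=2u+u^2$, the excess grand potential per particle is

$$\Big\langle\tfrac12u'^2+\tfrac n2\,d\,(W_1-G_1)\,d+\tfrac25\Lambda\big[(1+u)^5-1-\tfrac52d\big]\Big\rangle,\tag{5}$$

where

$$W_1(k)=\int\frac{d\sigma}{2\sqrt{k^2+p^2}},\qquad G_1=G\sqrt{\frac{\omega}{2\pi}},\qquad\Lambda=\sqrt{\tfrac25}\,\gamma\Big(\frac\omega\pi\Big)^{3/4}n^{3/2}.$$

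The quadratic part has the symbol $k^2/2+2n[W_1(k)-G_1]+3\Lambda$. Its minimum is at the roton wave number $k_0$, given by

$$n\int d\sigma\,(k_0^2+p^2)^{-3/2}=1.\tag{6}$$

The minimum vanishes at a threshold $G_1=G_r$. We call $F_\eta[u]$ the functional (5) at this threshold, where $\eta=6\Lambda/k_0^2$ is the ratio of the LHY and kinetic stiffnesses of the roton. We must decide whether $F_\eta\ge0$, that is, whether the superfluid survives until the roton softens.

Write $W_1=\int d\sigma\,dq/[2\pi(k^2+t)]$ with $t=p^2+q^2$. By Eq. (6), $d\nu=4n\,d\sigma\,dq/[2\pi(k_0^2+t)^2]$ is a probability measure. Setting $\tau=\int t\,d\nu/k_0^2$, we find

$$4nW_1(k)=\int d\nu\,\frac{(k_0^2+t)^2}{k^2+t},\qquad 2nG_r-3\Lambda=k_0^2\Big(1+\frac\tau2\Big).\tag{7}$$

The symbol at threshold is therefore

$$\lambda(k)=\tfrac12(k^2-k_0^2)^2\int\frac{d\nu}{k^2+t}.\tag{8}$$

The kinetic and dipolar terms can now be combined into the squares

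$$\Sigma_t=\tfrac12\big\|(t-\partial_x^2)^{1/2}u-\tfrac12(k_0^2+t)(t-\partial_x^2)^{-1/2}d\big\|^2 .$$

The remainder is local, and Appendix A obtains the exact identity

$$F_\eta=\int d\nu\,\Sigma_t+\frac{k_0^2}{40}\big\langle(15+8u-5\tau)u^4\big\rangle+(\eta-3)B,\tag{9}$$

with $B=k_0^2\langle(20+25u+8u^2)u^3\rangle/120$. Pairing a gradient term with a Coulomb-type term is a familiar device for Ohta-Kawasaki energies, for which Refs. [16,17] study global optimality of the uniform state. Here the two terms act on different fields, the wavefunction and the density. This produces a cubic term, which the LHY energy cancels at $\eta=3$.

For $n\ge77$ one has $\tau<7/5$ (Appendix A). Since $u\ge-1$, it follows that $F_3>0$ for every $u\neq0$, whatever its amplitude.

Moreover, $F_\eta$ is affine in $\eta$. The values for which $F_\eta\ge0$ thus form a single interval $[\eta_1,\eta_2]$, with

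$$\eta_1=3-\inf_{B>0}\frac{F_3}{B},\qquad \eta_2=3+\inf_{B<0}\frac{F_3}{|B|}.\tag{10}$$

On a line, three wave numbers near $\pm k_0$ cannot add to zero. Appendix A uses this to show that $\eta_1<3<\eta_2$.

Landau theory bounds the interval from outside. We take a modulation of contrast $C$ and let its second harmonic and the mean density relax, as is standard in pattern formation [18]. This gives $F_\eta=k_0^2\,b\,C^4/1024+O(C^5)$, where

$$b=16-\eta-\frac{(\eta-6)^2}{s_2}-\frac{2(\eta-2)^2}{s_0},\qquad s_j=\frac{2\lambda(jk_0)}{k_0^2}.\tag{11}$$

The terms $16-\eta$ reproduce the single-cosine coefficient of Ref. [6], which predicts a continuous transition for all $\eta<16$. However, Eq. (8) gives $s_2<9/4$, so $b<\eta(39-4\eta)/9$. The roots $\eta_\pm$ of $b$ therefore satisfy

$$0<\eta_-\le\eta_1<3<\eta_2\le\eta_+<39/4 .\tag{12}$$

For large $n$, $s_2\to2$ and $s_0\to\infty$, so that $\eta_\pm\to5\pm\sqrt{21}$.

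## IV. Phase diagram of the trapped system at fixed line density

We now return to the full functional (1). We label each trap frequency by the value of $\eta$ at $\alpha=1$,

$$\eta(\omega)=6\sqrt{\tfrac25}\;\kappa\Big(\frac\omega\pi\Big)^{3/4}\frac{n^{3/2}}{k_0^2}.\tag{13}$$

**Result 1.** *Fix $n\ge77$ and $\epsilon>0$. For all sufficiently small $\kappa$, the following holds for every $\omega>0$.*

*(a) If $\eta(\omega)\le\eta_1-\epsilon$ or $\eta(\omega)\ge\eta_2+\epsilon$, the transition is discontinuous.*

*(b) If $\eta_1+\epsilon\le\eta(\omega)\le\eta_2-\epsilon$, the transition is continuous. Just below $\alpha_*$, $\inf\Phi$ is of order $-(\alpha_*-\alpha)^2$. Every state that gains at least half of this amount has $\|f\|$ of order $(\alpha_*-\alpha)^{1/2}$.*

The proof is in Appendix B. As $\kappa\to0$ the two crossovers become sharp, at the frequencies

$$\omega_{1,2}=\pi\left[\frac{\eta_{1,2}\,k_0^2}{6\sqrt{2/5}\;\kappa\,n^{3/2}}\right]^{4/3}[1+o(1)].\tag{14}$$

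For large $n$, $k_0\simeq n^{1/3}$ and $\eta\propto\kappa\,\omega^{3/4}n^{5/6}$. Confinement and density thus move the system in the same direction through the sequence discontinuous, continuous, discontinuous. This agrees with the trends of Refs. [6–8].

The origin of the first crossover differs from the one proposed in Ref. [6]. Just below $\omega_1$, the roton instability is preempted by states of the product form $\psi_0(y)[1+u(x)]$, which have no triangular component. A two-dimensional background may contribute in a given experiment, but the crossover does not need it.

For dysprosium, $n\ge77$ means at least about 750 atoms per μm. With $\ell=2$ μm and 2500 atoms per μm, one has $\kappa\simeq0.003$, and $\eta=3$ corresponds to a transverse frequency near 160 Hz. This is the scale of the experimental traps. The estimate is an extrapolation, since we have not quantified how small $\kappa$ must be.

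## V. Absence of continuous transitions in wide traps

The planar limit is $\omega\to0$ at fixed peak density, so that $n\propto1/\omega$. One might expect the continuous window to narrow and end at the planar critical point. It does not.

**Result 2.** *For every $\kappa>0$ there is $c>0$ such that the transition is discontinuous whenever $\omega\le c$ and $\omega^2n\le c$.*

This covers the planar limit at any peak density, with no smallness condition on $\kappa$.

To see the reason, consider a homogeneous plane of density $\rho$. Its inverse static response is

$$S(k,\rho)=\frac{k^2}{4\rho}+W(k)-G+\tfrac32\gamma\sqrt\rho .\tag{15}$$

In terms of the planar ratio $\eta_p=6\gamma\rho^{3/2}/k^2$,

$$\frac{\partial S}{\partial\rho}=\frac{k^2}{8\rho^2}(\eta_p-2).\tag{16}$$

A triangular modulation $\rho[1+C\sum_{i=1}^3\cos(\mathbf k_i\cdot\mathbf r)]$ with $|\mathbf k_i|=k$ has the cubic energy per unit area (Appendix A)

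$$\frac{\rho k^2}{32}(\eta_p-3)\,C^3 .\tag{17}$$

This term vanishes at $\eta_p=3$, which is the mechanism of the critical point of Ref. [11]. At that point, however, $\partial S/\partial\rho>0$, so slightly lower densities are already unstable.

A wide trap contains every density below its peak value. The first of them to soften must have $\partial S/\partial\rho\le0$, and hence $\eta_p\le2$. The cubic term is then strictly negative, and a state of finite contrast wins before the softening. Appendix C proves this without assuming the local-density approximation.

## VI. Discussion and conclusions

We have shown that, at small $a_{dd}/\ell$, the order of the transition is set by the single parameter $\eta$. Continuous transitions fill one interval around $\eta=3$, characterized by Eq. (10) and bounded by Eq. (12). Inside it, no state of any shape or density preempts the roton. In wide traps the superfluid always gives way discontinuously, so a continuous passage through the planar critical point requires a nearly uniform density.

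The results concern the mean-field functional (1), with a frozen vertical profile, a local LHY term and no axial trap. They do not replace three-dimensional simulations of a specific experiment. We have not evaluated $\eta_{1,2}$ beyond the bounds (12), nor decided whether they equal the Landau values $\eta_\pm$. In Result 1(b) we show that the modulation is concentrated near the roton wave number, but not that it is a perfect crystal.

A natural next step is to let the vertical profile relax. For wide traps, the question is then whether the critical point still lies where $\partial S/\partial\rho>0$.

## Appendix A: Landau model and exact bounds for a single mode

### 1. Sum of squares

Expanding $\Sigma_t$ and using Eq. (7),

$$\int d\nu\,\Sigma_t=\big\langle\tfrac12u'^2+\tfrac n2dW_1d+\tfrac12k_0^2\tau u^2-\tfrac12k_0^2(1+\tau)ud\big\rangle .$$

We also have

$$(1+u)^5-1-\tfrac52d=\tfrac{15}8d^2+\tfrac18(20+25u+8u^2)u^3.$$

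Subtracting from Eq. (5) at $G_1=G_r$ gives

$$F_\eta-\int d\nu\,\Sigma_t=k_0^2\big\langle-\tfrac\tau2(u-\tfrac d2)^2+\tfrac14d(2u-d)\big\rangle+\eta B .$$

The average equals $\langle-\tau u^4/8-(2+u)u^3/4\rangle$. Combining it with $3B$ yields Eq. (9).

Equations (6) and (7) give

$$k_0^2(1+\tau)=2k_0^2+2n\int d\sigma\,p^2(k_0^2+p^2)^{-3/2}.$$

The weight $n(k_0^2+p^2)^{-3/2}$ is normalized and decreasing in $p^2$, and $\int p^2d\sigma=3$. Hence $\tau\le1+6/k_0^2$. Jensen's inequality in Eq. (6) gives $k_0^2\ge n^{2/3}-3$. For $n\ge77$ this exceeds 15, so $\tau<7/5$ and $F_3\ge c\langle u^4+|u|^5\rangle$.

### 2. Control of the cubic terms

Define

$$\mathcal D[u]=(u,\lambda u)+\langle u^4+|u|^5\rangle .$$

Split $u=u_1+u_2$, where $u_1$ is obtained with a smooth Fourier cutoff equal to one near $\pm k_0$ and supported in $3k_0/4<|k|<5k_0/4$. The cutoff is a convolution with an integrable function, so $\langle u_1^4\rangle\le M\langle u^4\rangle$. Equation (8) gives $\|u_2\|^2\le M(u,\lambda u)$.

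Consider $T(a,a',a'')=\langle a\,K*(a'a'')\rangle$, where $K$ is a finite measure of total variation $|K|$. Momentum conservation gives $T(u_1,u_1,u_1)=0$, so

$$T(u,u,u)=T(u_2,u,u)+T(u_1,u_2,u)+T(u_1,u_1,u_2).$$

By Hölder's inequality, uniformly in the period,

$$|T(u,u,u)|\le M|K|\,(u,\lambda u)^{1/2}\langle u^4\rangle^{1/2}.\tag{A1}$$

Write $F_\eta=(u,\lambda u)+N_0[u]$. The cubic terms of $N_0$ obey (A1), and the others are bounded by $M\langle u^4+|u|^5\rangle$. Thus $(u,\lambda u)\le2F_\eta+M\langle u^4+|u|^5\rangle$, and it follows that $F_3\ge c\mathcal D$.

Equation (A1) also gives $|B|\le M\mathcal D$, which proves $\eta_1<3<\eta_2$. For an interior $\eta$, $F_\eta$ is a convex combination of $F_3$ and a nonnegative functional, so

$$F_\eta\ge c\,\mathcal D\qquad(\eta_1<\eta<\eta_2).\tag{A2}$$

This bound persists for $u\ge-1-\epsilon$ with small $\epsilon$. Indeed, replacing $1+u$ by $|1+u|$ changes Eq. (5) by at most $M\epsilon^5\langle u^4\rangle$. Hence $F_\eta\ge c\langle u^4+|u|^5\rangle$ still holds, and (A2) follows as before.

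### 3. Landau coefficients

In units of $k_0^2/4$, and with $\theta=k_0x$, the cubic and quartic terms of $F_\eta$ in the variable $d$ are

$$\big\langle-\tfrac12d\,d_\theta^2+\tfrac\eta{12}d^3\big\rangle+\big\langle\tfrac12d^2d_\theta^2-\tfrac\eta{96}d^4\big\rangle .$$

For $d=C\cos\theta+C^2(D_0+D_2\cos2\theta)$, the total coefficient of $C^4$ is

$$\frac{s_0D_0^2}2+\frac{s_2D_2^2}4+\frac{(\eta-2)D_0}8+\frac{(\eta-6)D_2}{16}+\frac{16-\eta}{256}.$$

Its minimum over $D_0$ and $D_2$ is $b/256$.

The cubic terms have the same form in the plane. For the triangular modulation, the area averages of $d|\nabla d|^2$ and $d^3$ are $3k^2C^3/4$ and $3C^3/2$, which gives Eq. (17).

## Appendix B: Proof of Result 1

### 1. Preliminary bounds

*Density form of the Hessian.* For $\delta=2\psi_0f$ we have $(f,Hf)=Q(\delta)/2$, with

$$Q(\delta)=\tfrac14\|\rho_0^{-1/2}D\delta\|^2+\big(\delta,(W-G+\tfrac32\gamma\psi_0)\delta\big)$$

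and $D\delta=\rho_0\nabla(\delta/\rho_0)$. Each $H_k$ has a discrete spectrum and $r$ is attained, so $Q\ge c\|\delta\|^2$ implies $r>0$. Integrating by parts and using $\rho_0''/\rho_0\ge2\psi_0''/\psi_0=4V$, we get

$$\|D\delta\|^2\ge\|\nabla\delta\|^2+4(\delta,V\delta).\tag{B1}$$

*Droplet bound.* Suppose $G\ge c$, and that $\rho_0$ and $V$ are at most $M$ for $|y|\le1$. Then $\Phi$ takes negative values once $\gamma<\gamma_0(c,M)$.

To see this, use $W(\infty)=0$ to choose a narrow bump $\varphi\ge0$ with $\int\varphi^2(W-c)\varphi^2<0$. Take $f=A\varphi$, repeated with a long period. Each bump contributes at most $-c'A^4+M'(A^3+\gamma A^5)$. This is negative for large $A$ and then small $\gamma$.

*Bounded $\omega$.* Fix $n$ and let $0<\alpha\le1$. A Gaussian trial state and the inequality $\sup\rho_0\le\sqrt n\|\psi_0'\|$ bound each term of $E[\psi_0]$. Hence $\rho_0$, $|\mu|$ and $|V-\omega^2y^2/2|$ are uniformly bounded. Since $\gamma\to0$ as $\alpha\to0$, the droplet bound gives $\alpha_*>0$.

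*Large $\omega$.* Measure $y$ in units of $\omega^{-1/2}$, preserving the norm, and subtract $\omega/2$ from $\mu$. The transverse single-particle operator becomes $\omega H_{\rm osc}$, with $H_{\rm osc}=(-\partial_y^2+y^2-1)/2$. The couplings become $\tilde G=G\sqrt\omega$ and $\tilde\gamma=\gamma\omega^{3/4}$, and the kernel becomes $w(x,y/\sqrt\omega)\le w(x,0)$.

Both couplings are $o(\omega)$. Comparison with $\sqrt n\chi$ then gives $(\psi_0,H_{\rm osc}\psi_0)\to0$, so $\psi_0\to\sqrt n\chi$ in $L^2$ and uniformly. The gap of $L$ is $\omega-o(\omega)$.

The $k$ derivative of the kernel of $W_k$ is bounded by $|W_1'(k)|\le1/2$. Therefore

$$\|2\psi_0(W_k-W_{k'})\psi_0\|\le\min\big(n\big||k|-|k'|\big|,\,M\big).\tag{B2}$$

If $\tilde G$ and $\tilde\gamma$ are bounded, $H_k-k^2/2$ is a bounded perturbation of $L$. Its lowest eigenfunction then tends to $\chi$, and the lowest eigenvalue of $H_k$ approaches the symbol of Eq. (5) uniformly in $k$.

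### 2. Discontinuous regimes

Suppose (a) fails. Then there is a sequence with $\kappa\to0$, $\Phi\ge0$ and $r=0$, along which $\eta\to\eta_\infty\notin[\eta_1,\eta_2]$. After passing to a subsequence, one of three cases holds.

*(i) $\omega$ is bounded.* By (B1), for any small $\vartheta>0$,

$$Q\ge\Big\{\inf_k\big[\vartheta(k^2-M)+W(k)\big]-G\Big\}\|\delta\|^2 .$$

Since $W>0$, the infimum is positive for small $\vartheta$. Thus $r=0$ requires $G\ge c$. As $\gamma\to0$, the droplet bound contradicts $\Phi\ge0$.

*(ii) $\omega\to\infty$ and $\eta_\infty<\infty$.* Here $\tilde\gamma$ is bounded, and $(\psi_0,H_0\psi_0)\ge0$ bounds $\tilde G$. Hence $\alpha\to1$, and $r=0$ forces $G_1\to G_r$. For each smooth periodic $u$, Eq. (3) gives $\Phi[\psi_0(1+u)]\to nF_{\eta_\infty}[u]$. This is negative for some $u$, a contradiction.

*(iii) $\eta_\infty=\infty$.* The empty state gives the pressure inequality

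$$0\le\Phi[0]=\tfrac12(\rho_0,(W-\tilde G)\rho_0)+\tfrac35\tilde\gamma\int\psi_0^5 .$$

Hence $\tilde G\le M(1+\tilde\gamma)$. We also have $\tilde\gamma\to\infty$. For $\alpha\ge1/2$ this follows from $\eta\to\infty$, and otherwise from $\tilde G\ge\sqrt\omega/6$. Moreover,

$$(\psi_0,H_0\psi_0)=4\Phi[0]+\tfrac35\tilde\gamma\int\psi_0^5\ge c\tilde\gamma .$$

Since $\|H_0-L\|\le M\tilde\gamma=o(\omega)$, the gap of $L$ gives $H_0\ge c\tilde\gamma-M\tilde\gamma^2/\omega\to\infty$. By (B2), $H_k\ge H_0-n^2/2$. This contradicts $r=0$.

### 3. Continuous regime

It suffices to treat sequences with $\kappa\to0$ and $\eta\to\eta_\infty\in(\eta_1,\eta_2)$. Then $\omega\to\infty$. We consider $0\le G_1\le G_r+\epsilon'$ with $\epsilon'$ small. In this range $\alpha\to1$, $\tilde G$ and $\mu$ are bounded, and $\tilde\gamma$ has a positive limit.

*Truncation.* The function $P(s)=-\mu-\tilde Gs^2+\tilde\gamma s^3$ is at least $-M_0$ for $s\ge0$. Let $U=A\,\mathbf 1_{|y|<1}-M_0$, with $A$ fixed so that $\omega H_{\rm osc}+U\ge1$ for large $\omega$. Let $\zeta(y)$ be a multiple of the positive ground state of this operator, large enough that $P(s)\ge U(y)$ for $s\ge\zeta(y)$. It is bounded in $L^2$ and pointwise, uniformly in $\omega$.

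Put $g=(\psi-\zeta)_+$. Removing $g$ from $\psi$ lowers the $W$ term, because $w\ge0$. It lowers the other terms by at least $(2\zeta+g,(\omega H_{\rm osc}+U)g)$. Hence

$$\Phi[\psi]\ge\Phi[\min(\psi,\zeta)]+\|g\|^2 ,\tag{B3}$$

and we may assume $0\le\psi\le\zeta$.

*Decomposition.* Take first $|G_1-G_r|\le\epsilon'$. Below, $o(1)$ denotes quantities that vanish as $\kappa,\epsilon'\to0$, uniformly in the state and its period.

Let $r$ be attained at $k_*=k_0+o(1)$, with eigenfunction $e(y)$ normalized to $\|e\|^2=n$. Write $f=e(y)u(x)+h$, with $h$ orthogonal to $e$ at each $x$. Then $u$ is bounded, and $h$ is bounded pointwise and in $L^2(dy)$. From $\psi\ge0$ we get $u\ge-1-o(1)$. When comparing with $F_{\eta_\infty}$, we dilate $x$ so that $k_*$ becomes $k_0$.

*Quadratic terms.* The function $(e,(H_k-r)e)$ has a double zero at $k_*$. Its difference from $n\lambda(k)$ tends to zero uniformly, and with two derivatives near $k_0$. After the dilation it is therefore at least $[1-o(1)]n\lambda$.

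On $h$ we have $H_k-r\ge\omega-M$. Since $(H_{k_*}-r)e=0$, Eq. (B2) bounds the cross term by $M(u,\lambda u)^{1/2}\|h\|$. Thus

$$(f,(H-r)f)\ge[1-o(1)]\,n(u,\lambda u)+\tfrac12\omega\|h\|^2 .\tag{B4}$$

*Nonlinear terms.* The rest of $\Phi$ is

$$N[f]=\big(2\psi_0f+\tfrac12f^2,(W-\tilde G)f^2\big)+\tfrac25\tilde\gamma\Big\langle\int dy\,(10\psi_0^2f^3+5\psi_0f^4+f^5)\Big\rangle .$$

A monomial with exactly one factor $h$ has at least two factors $u$. Using the bounds on $u$ and $h$, and bounding the kernel by $w(x,0)$, we obtain

$$|N[f]-N[eu]|\le M\big(\|h\|^2+\|h\|\langle u^4\rangle^{1/2}\big)\le\tfrac14\omega\|h\|^2+o(1)\langle u^4\rangle .$$

The local coefficients of $N[eu]$ converge to those of $nN_0[u]$. Its nonlocal kernels converge in $L^1(dx)$ by dominated convergence, also after the dilation. Equation (A1) then gives $|N[eu]-nN_0[u]|\le o(1)\mathcal D[u]$.

Combining these estimates with (B4) and (A2), we find

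$$\Phi\ge r\|f\|^2+c\big(\mathcal D[u]+\omega\|h\|^2\big)\ge r\|f\|^2+c'\|f\|^4 .\tag{B5}$$

*No earlier transition.* Now fix $\epsilon'$ and take $G_1\le G_r-\epsilon'$. The functional (5) exceeds its threshold value by at least $n\epsilon'\langle d^2\rangle/2\ge c\|u\|^2$. Use the same decomposition with $e=\psi_0$ and no dilation. Since $u$ is bounded, all errors are at most $\omega\|h\|^2/2$ plus a multiple of $\|u\|^2$ that vanishes with $\kappa$. The superfluid is therefore stable.

*Critical behavior.* Differentiating $L\psi_0=0$ with respect to $G_1$ at fixed $n$ gives $\partial\psi_0=O(1/\omega)$, a bounded $\partial V$, and $(\psi_0,\partial V\,\psi_0)=0$. By the Hellmann-Feynman formula, the lowest eigenvalue of each $H_k$ then has slope $-2n+o(1)$ in $G_1$. So $r$ crosses zero once, linearly. By (B3) and (B5), this crossing is $\alpha_*$.

For $r<0$ the same two inequalities give $\Phi\ge-Mr^2$, and $\|f\|^2\le M|r|$ whenever $\Phi\le0$. The transition is therefore continuous.

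The trial state $|\psi_0+a\,e\cos k_*x|$ has $\Phi=nra^2/2+O(a^4)$, so $\inf\Phi\le-cr^2$. A state with half this gain has $\|f\|^2\ge c|r|$, again by (B3) and (B5). Its components $g$, $h$ and $u_2$ have squared norms $O(r^2)$, so the modulation is concentrated near the roton wave number. This proves (b).

## Appendix C: Proof of Result 2

We return to the original variables and fix $\kappa$. Let $\alpha\in[\alpha_0,2]$, with $\alpha_0>0$ chosen in step 4.

The function $S(\rho)=\min_kS(k,\rho)$ is continuous in $(\alpha,\rho)$ and tends to $1-G\ge2/3$ as $\rho\to0$. Choose $\rho_m$ such that $\frac32\gamma\sqrt{\rho_m}\ge1$ throughout this range of $\alpha$. Then $S\ge2/3$ for $\rho\ge\rho_m$.

We measure the inhomogeneity of the superfluid by $\xi=\|\rho_0'\|$, so that $|\rho_0(y)-\rho_0(y')|\le\xi|y-y'|^{1/2}$.

### 1. Local stiffness of a slowly varying ground state

We claim that there is $S_0\in(0,2/3)$ such that $\Phi\ge0$ and small $\xi$ imply $S(\rho_0(y))\ge S_0$ for all $y$.

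Otherwise there is a sequence with $\xi\to0$ and convergent $\alpha$, in which $\rho_0$ takes values tending to some $\bar\rho\in(0,\rho_m]$ with $S(\bar\rho)\le0$. Since $\rho_0$ decays at infinity, it approaches each constant $\rho\in(0,\bar\rho]$ on suitably placed intervals of any fixed length.

For $\psi=\psi_0v$, the first two terms of Eq. (3) equal $\frac12\|\psi_0\nabla v\|^2$. Thus $\Phi$ depends on the trap only through $\rho_0$ on the support of $v-1$. In the limit, the homogeneous plane has $\Phi\ge0$ for all compactly supported perturbations and every $\rho\le\bar\rho$. Since $w$ is integrable, the same holds per unit area for periodic perturbations.

It follows that $S(\rho)\ge0$ for $\rho\le\bar\rho$, and that $S(k,\bar\rho)=0$ for some $k>0$. Equation (16) gives $\eta_p\le2$ there. By Eq. (17), a weak triangular modulation then has $\Phi<0$, a contradiction.

### 2. From local to global stiffness

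We show next that $Q\ge\frac12S_0\|\delta\|^2$ if $\Phi\ge0$, $\xi\le\xi_0$ and $\omega\le\omega_0$, for suitable $\xi_0,\omega_0>0$.

Following the standard localization method [19], take $\sum_i\theta_i(y)^2=1$, with supports of length $R$ and $\sum_i\theta_i'^2\le M/R^2$. Put $\delta_i=\theta_i\delta$. Then

$$\Big|(\delta,W\delta)-\sum_i(\delta_i,W\delta_i)\Big|\le M\|\delta\|^2\int w\,\min(y^2/R^2,1),$$

and the integral vanishes as $R\to\infty$.

We choose a small $\epsilon$, then a large $R$, then small $\xi_0$ and $\omega_0$. On the $i$th support, $\rho_0$ is within $\epsilon$ of its central value $\rho_i$. If $\rho_i>\rho_m+1$, the interaction terms alone give at least $\frac23\|\delta_i\|^2$.

Otherwise, take a point $y$ of the support. Test $L\ge0$ with a sine arch on the interval of length $R$ that starts at $y$ and points toward the trap center. This gives

$$V(y)\ge-\frac{\pi^2}{2R^2}-\frac{\omega^2R^2}2-M\xi\sqrt R\ge-\epsilon^2 .$$

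Now use $\theta_iD\delta=D\delta_i-\delta\nabla\theta_i$ and (B1). The kinetic term weighted by $\theta_i^2$ is at least

$$\frac{1-\epsilon}{4(\rho_i+\epsilon)}\|\nabla\delta_i\|^2-\epsilon\|\delta_i\|^2-\frac{\|\theta_i'\delta\|^2}{4\epsilon^2}.$$

With the interaction terms added, the first two terms give at least

$$\Big[S\Big(\frac{\rho_i+\epsilon}{1-\epsilon}\Big)-M\sqrt\epsilon\Big]\|\delta_i\|^2.$$

By step 1 and uniform continuity, this exceeds $\frac34S_0\|\delta_i\|^2$. Summing over $i$, with $R$ large enough to absorb the localization errors, proves the claim.

### 3. Persistence of the slow variation

Differentiating $L\psi_0=0$ in $y$ gives $H_0\psi_0'=-\omega^2y\psi_0$. Hence

$$Q(\rho_0')=\omega^2n ,\tag{C1}$$

which is the static form of Kohn's theorem [20].

At $\alpha=2$ we have $Q\ge\|\delta\|^2/3$, so $\xi^2\le3\omega^2n$. For smaller $\alpha$, as long as $\Phi\ge0$ and $\xi\le\xi_0$, step 2 and (C1) give $\xi^2\le2\omega^2n/S_0$. If $\omega^2n\le S_0\xi_0^2/8$, both bounds imply $\xi\le\xi_0/2$.

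A stable superfluid is the unique transverse minimizer, so by compactness $\xi$ is continuous in $\alpha$. It therefore never reaches $\xi_0$, and $Q\ge\frac12S_0\|\delta\|^2$ holds down to $\max(\alpha_*,\alpha_0)$.

### 4. Location of the transition

Choose $\rho_1$ with $\min_k[k^2/4\rho_1+W(k)]<1/6$. For small $\alpha_0$ we then have $G>1/4$ and $S(\rho_1)<0$ at $\alpha=\alpha_0$.

Suppose $\alpha_*<\alpha_0$. Steps 1 and 3 imply $\rho_0<\rho_1$ everywhere at $\alpha_0$. From $(\psi_0,L\psi_0)=0$ we get $\mu\ge-\rho_1/3$. For $\omega\le1$, $V$ is thus bounded above on $|y|\le1$, independently of $\alpha_0$.

We fix $\alpha_0$ so small that the droplet bound applies with these constants. This contradicts stability at $\alpha_0$. Hence $\alpha_*\ge\alpha_0$, and step 3 gives $r>0$ at the transition.
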